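\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A short proof of a vertex degree tiling threshold]{A short proof of the vertex degree threshold for tiling complete $3$-partite $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

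\begin{abstract}
Han, Zang and Zhao found the asymptotic minimum vertex degree that forces a $3$-uniform hypergraph to have a perfect tiling by a given complete $3$-partite $3$-uniform hypergraph. We give a short, self-contained proof of their theorem, which needs no absorbing set, no almost perfect tiling and no regularity lemma. We show that every imperfect tiling can be enlarged by retiling a bounded number of vertices.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$3$-graph} $H$ is a set $V(H)$ of vertices together with a family $E(H)$ of triples of vertices, called edges. The \emph{degree} $\deg(v)$ of a vertex counts the edges through it, and $\delta_1(H)$ is the smallest degree in $H$. For a $3$-graph $F$, an \emph{$F$-tiling} is a family of disjoint copies of $F$ in $H$, and it is an \emph{$F$-factor} if no vertex is left uncovered. When $|V(F)|$ divides $n$, let $t_1(n,F)$ be the least $t$ for which $\delta_1(H)\ge t$ forces an $F$-factor in every $n$-vertex $3$-graph $H$.

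For graphs, the corresponding threshold is known within an additive constant by work of K\"uhn and Osthus \cite{KO}. For perfect matchings in $3$-graphs it was found asymptotically by H\`an, Person and Schacht \cite{HPS}, and exactly in \cite{Khan,KOT}. Let $K_{a,b,c}$ be the complete $3$-partite $3$-graph whose parts have sizes $a\le b\le c$. Lo and Markstr\"om \cite{LM} treated the case $a=b=c$, and Mycroft \cite{My} solved the codegree problem asymptotically for all complete partite hypergraphs. Han, Zang and Zhao \cite{HZZ} then settled the vertex degree problem for every $K_{a,b,c}$. To state their result, put $k=a+b+c$ and $d=\gcd(b-a,c-b)$, where $\gcd(0,0)=0$, and let
\[
f=f(a,b,c)=
\begin{cases}
1/4 & \text{if $d=1$ and $a=1$,}\\
6-4\sqrt2\approx0.343 & \text{if $d=1$ and $a\ge2$,}\\
4/9 & \text{if $d\ge3$ is odd and $\gcd(a,b,c)=1$,}\\
1/2 & \text{if $d$ is even or $\gcd(a,b,c)>1$.}
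\end{cases}
\]
The cases do not overlap, because $\gcd(a,b,c)=\gcd(a,d)$.

\begin{theorem}[Han, Zang and Zhao]\label{thm:main}
For all integers $1\le a\le b\le c$ we have $t_1(n,K_{a,b,c})=(\delta+o(1))\binom n2$, where
\[
\delta=\max\left\{f(a,b,c),\ 1-\left(\frac{b+c}{k}\right)^2,\ \left(\frac{a+b}{k}\right)^2\right\}.
\]
\end{theorem}

The proof in \cite{HZZ} combines lattice-based absorption, the weak regularity lemma, a case analysis of fractional tilings, and a theorem of F\"uredi and Zhao \cite{FZ} on shadows. The work closest to ours is that of Lang \cite{Lang}, who derived Theorem~\ref{thm:main} from a general theorem that reduces tiling problems to three conditions, on space, divisibility and covering. He replaces regularity by sampling and blow-ups, covering most of the vertices by disjoint blow-ups and treating the remaining ones separately.

Our proof needs just one blow-up, of bounded size. We choose it to be a union of \emph{whole} tiles of a maximum tiling and some uncovered vertices, so that it can be retiled without disturbing any other tile. The $3$-graphs that we blow up are the following.

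\begin{definition}\label{def:template}
An \emph{$s$-template} is a $3$-graph $R$ whose vertex set is split into a set $S$ of size $k$ and a set $V$ of size $q=ks$, such that for every $v\in S\cup V$ the \emph{link} $L(v)=\{xy\in\binom V2: vxy\in E(R)\}$ satisfies
\begin{equation}\label{eq:link}
|L(v)|>\delta q^2/2+bq.
\end{equation}
To form the blow-up $R(m)$, replace each vertex of $V$ by a \emph{cluster} of $m$ vertices, each vertex of $S$ by a cluster of one vertex, and each edge by the complete $3$-partite $3$-graph on its three clusters.
\end{definition}

The first of our two lemmas finds the blow-up, and the second tiles it.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
For every $\gamma>0$ there is $s\in\mathbb N$ such that, for every $M\in\mathbb N$, the following holds when $n$ is large. Let $H$ be an $n$-vertex $3$-graph with $\delta_1(H)\ge(\delta+\gamma)\binom n2$, let $\cP$ be a partition of $V(H)$ into $k$-sets, and let $B_0\in\cP$. Then there is an $s$-template $R$ such that, for each $m\in[M]$, $H$ contains a copy of $R(m)$ whose vertex set is a union of members of $\cP$, one of which is $B_0$.
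\end{lemma}

\begin{lemma}[Template Lemma]\label{lem:template}
For every $s$-template $R$ there is $m\in\mathbb N$ such that $R(m)$ has a $K_{a,b,c}$-factor.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
Given $\gamma>0$, take $s$ from Lemma~\ref{lem:sampling}. Up to isomorphism there are finitely many $s$-templates, so there is $M$ such that Lemma~\ref{lem:template} holds for each of them with some $m\le M$. Let $n$ be a large multiple of $k$, and let $H$ be an $n$-vertex $3$-graph with $\delta_1(H)\ge(\delta+\gamma)\binom n2$.

Choose a partition $\cP$ of $V(H)$ into $k$-sets in which as many members as possible span a copy of $K_{a,b,c}$. Suppose that some $B_0\in\cP$ does not. By the two lemmas, some subfamily of $\cP$ that includes $B_0$ has a $K_{a,b,c}$-factor on its union. Replacing the subfamily by the vertex sets of this factor gives a better partition, a contradiction. Hence $H$ has a $K_{a,b,c}$-factor.
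\end{proof}

The only results that we quote without proof are the bounded differences inequality and Stiemke's form of Farkas' lemma. Several ideas, however, come from earlier work. Sampling a bounded subgraph, blowing it up around fixed roots, and tiling the blow-up by means of the three conditions are taken from Lang \cite{Lang}. Erd\H os's theorem on complete partite hypergraphs \cite{Erdos} has been used before to enlarge a tiling until it is almost perfect, for instance in \cite{Khan,Lang}. Our divisibility argument condenses the one in \cite{HZZ}, which builds on \cite{Han,KM,LM}. Passing by duality to the link of a lightest vertex is a device from \cite{AFHRRS}, and the resulting graph problem is a fractional relative of the one solved by Grosu and Hladk\'y \cite{GH}. What we add is the sampling of whole members of $\cP$ around $B_0$, which leads directly to a perfect tiling, together with short direct proofs of the space and covering conditions.

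Section~\ref{sec:examples} recalls the examples behind the lower bound. Lemmas~\ref{lem:sampling} and~\ref{lem:template} are proved in Sections~\ref{sec:sampling} and~\ref{sec:template}, and Section~\ref{sec:remarks} contains two remarks.

\medskip
\noindent\textbf{Notations.}
The integers $a\le b\le c$ are fixed, $K=K_{a,b,c}$, and $k,d,f,\delta$ keep their meanings from above. We write $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Copies need not be induced. In $\mathbb R^V$, the unit vector at $x\in V$ is $\bu_x$ and the all-ones vector is $\one$.

\section{Extremal examples}\label{sec:examples}

All six examples in this section are from \cite{HZZ}. Let $n$ be a large multiple of $k$. We say that an $n$-vertex $3$-graph has \emph{relative degree} $\alpha$ if its minimum degree is $(\alpha+o(1))\binom n2$.

For $A\subseteq[n]$ and $I\subseteq\{0,1,2,3\}$, let $H(A,I)$ be the $3$-graph of all triples $e\subseteq[n]$ with $|e\cap A|\in I$. In any copy of $K$ in $H(A,I)$, the number of parts contained in $A$ belongs to $I$. To see this, form an edge by taking from each part a vertex outside $A$ whenever there is one. Moreover, if $I$ contains no two consecutive integers, then every part is contained in $A$ or disjoint from $A$.

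\begin{construction}[Space Barriers]\label{con:space}
If $|A|=an/k-1$, then $H(A,\{1,2,3\})$ has relative degree $1-(b+c)^2/k^2$, and each copy of $K$ uses at least $a$ vertices of $A$. If $|A|=(a+b)n/k-1$, then $H(A,\{2,3\})$ has relative degree $(a+b)^2/k^2$, and each copy uses at least $a+b$ vertices of $A$. In both cases $A$ is too small for $n/k$ disjoint copies.
\end{construction}

\begin{construction}[Divisibility Barriers]\label{con:div}
In each of the following cases, the residue of $|A|$ rules out a $K$-factor.
\begin{itemize}
\item[(i)] Take $|A|=n/2+O(1)$ with $k\nmid|A|$. Then $H(A,\{0,3\})$ has relative degree $1/4$, and each copy of $K$ has $0$ or $k$ vertices in $A$.
\item[(ii)] Suppose that $f=4/9$, and take $|A|=n/3+O(1)$ with $|A|\not\equiv an/k\pmod d$. Then $H(A,\{1\})$ has relative degree $4/9$. Each copy has $a$, $b$ or $c$ vertices in $A$, and $a\equiv b\equiv c\pmod d$.
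\item[(iii)] Suppose that $f=1/2$. Then $a,b,c$ have the same parity or a common factor, so $g=\gcd(a+b,a+c,b+c)>1$. Take $|A|=n/2+O(1)$ with $g\nmid|A|$. Then $H(A,\{0,2\})$ has relative degree $1/2$, and each copy has a multiple of $g$ vertices in $A$.
\end{itemize}
\end{construction}

\begin{construction}[Covering Barrier]\label{con:cover}
Suppose that $a\ge2$. Fix $v\in[n]$ and disjoint sets $A,B\subseteq[n]\setminus\{v\}$, each of size $\lfloor(\sqrt2-1)n\rfloor$. The edges are the triples $vxy$ with $x\in A$ and $y\in B$, and the triples avoiding $v$ that miss at least one of $A,B$. The relative degree is $2(\sqrt2-1)^2=(2-\sqrt2)^2=6-4\sqrt2$. No pair forms an edge both with $v$ and with another vertex. As every part of $K$ has at least two vertices, no copy of $K$ contains $v$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
None of these $3$-graphs has a $K$-factor. Constructions~\ref{con:div} and~\ref{con:cover} attain relative degree $f$ in each of the four cases, and Construction~\ref{con:space} attains the other two terms of $\delta$.
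\end{proof}

\section{Proof of the Sampling Lemma}\label{sec:sampling}

\subsection{Preparation}
We use the bounded differences inequality \cite{McD}: if $Z$ is a function of at most $s$ independent random variables, and changing any one of them changes $Z$ by at most $C$, then
\begin{equation}\label{eq:mcd}
\mathbb P(Z\le\mathbb EZ-t)\le\exp\left(-\frac{2t^2}{sC^2}\right)\qquad\text{for all }t>0.
\end{equation}
We also use Erd\H os's theorem in the following form, whose standard proof we include.

\begin{proposition}[\cite{Erdos}]\label{prop:box}
Let $s,M\in\mathbb N$ and $\varepsilon>0$, and let $N$ be large. Every $\cF\subseteq[N]^s$ with $|\cF|\ge\varepsilon N^s$ contains a product $A_1\times\dots\times A_s$ of $M$-sets.
\end{proposition}

\begin{proof}
We use induction on $s$, the case $s=1$ being clear. At least $\varepsilon N^{s-1}/2$ tuples $x\in[N]^{s-1}$ extend to members of $\cF$ in at least $\varepsilon N/2$ ways. For each such $x$, a uniformly random $M$-set $A_s\subseteq[N]$ satisfies $\{x\}\times A_s\subseteq\cF$ with probability at least $(\varepsilon/4)^M$. So some $A_s$ works for at least $(\varepsilon/4)^{M+1}N^{s-1}$ tuples $x$, and we apply the induction hypothesis to these.
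\end{proof}

\subsection{Proof of Lemma~\ref{lem:sampling}}
Take $s$ large in terms of $\gamma$ and $k$, and then $n$ large. Put $q=ks$ and $N=|\cP|=n/k$, and list the vertices of each $B\in\cP$ as $B(1),\dots,B(k)$. Let $S=\{0\}\times[k]$ and $V=[s]\times[k]$. The \emph{pattern} of a tuple $(B_1,\dots,B_s)\in\cP^s$ is the $3$-graph on $S\cup V$ in which $\{(i,p),(j,p'),(l,p'')\}$ is an edge exactly when
\[
i,j,l\text{ are distinct}\quad\text{and}\quad\{B_i(p),B_j(p'),B_l(p'')\}\in E(H).
\]

Choose $B_1,\dots,B_s\in\cP$ independently and uniformly at random. We first show that their pattern is likely to be an $s$-template. Fix $v=(i,p)\in S\cup V$, condition on $B_i$, and let $u=B_i(p)$. For distinct $j,l\in[s]\setminus\{i\}$, the expected number of pairs $(y,z)\in B_j\times B_l$ with $uyz\in E(H)$ is $2\deg(u)/N^2$. Therefore
\[
\mathbb E|L(v)|\ge\binom{s-1}{2}\frac{2\delta_1(H)}{N^2}\ge(\delta+\gamma)\left(1-\frac4s\right)\frac{q^2}{2}>\frac{\delta q^2}{2}+bq+\frac{\gamma q^2}{4}.
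\]
Changing one $B_j$ with $j\ne i$ changes $|L(v)|$ by at most $kq$. So by \eqref{eq:mcd}, the probability that $v$ violates \eqref{eq:link} is at most $e^{-\gamma^2s/8}$. It follows that with probability at least
\[
1-k(s+1)e^{-\gamma^2s/8}-\binom{s+1}{2}\frac1N\ge\frac12
\]
the pattern is an $s$-template and $B_0,\dots,B_s$ are distinct.

There are at most $2^{(k+q)^3}$ patterns. Hence some $s$-template $R$ is the pattern of at least $2^{-(k+q)^3-1}N^s$ tuples for which $B_0,\dots,B_s$ are distinct. By Proposition~\ref{prop:box}, for each $m\in[M]$ these tuples include a product $\cA_1\times\dots\times\cA_s$ with $\cA_i\subseteq\cP$ and $|\cA_i|=m$. Put $\cA_0=\{B_0\}$. By distinctness, the families $\cA_0,\dots,\cA_s$ are pairwise disjoint.

Assign to $(i,p)\in S\cup V$ the cluster $\{B(p):B\in\cA_i\}$. These clusters partition the union of the members of $\cA_0\cup\dots\cup\cA_s$. Consider an edge of $R$, and pick one vertex from each of its clusters. The three vertices lie in members of three different families $\cA_i$. So they arise from a single tuple of the product (together with $B_0$), and since that tuple has pattern $R$, they form an edge of $H$. Thus the clusters form the required copy of $R(m)$. \qed

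\section{Proof of the Template Lemma}\label{sec:template}

\subsection{Preparation}
Fix an $s$-template $R$, with $S$, $V$, $q$ and $L(\cdot)$ as in Definition~\ref{def:template}. The \emph{index vector} of a set $W\subseteq V(R(m))\setminus S$ is the vector in $\mathbb Z^V$ that records how many vertices $W$ has in each cluster. Let $T$ be the set of all vectors
\begin{equation}\label{eq:tile}
\bu_{x'}+(a-1)\bu_x+b\bu_y+c\bu_z\qquad\text{with }x,x'\in V\text{ and }yz\in L(x)\cap L(x').
\end{equation}
Every set whose index vector lies in $T$ spans a copy of $K$. We allow $x'=x$, so $a\bu_x+b\bu_y+c\bu_z\in T$ for every edge $xyz$ of $R[V]$, taken in any order. In particular, $T\ne\emptyset$.

We use linear programming duality in the following form.

\begin{proposition}[Stiemke \cite{St}]\label{prop:stiemke}
Let $\bv_1,\dots,\bv_r\in\mathbb Z^V$. Either $\sum_i\lambda_i\bv_i=0$ for some positive integers $\lambda_1,\dots,\lambda_r$, or there is $\bw\in\mathbb R^V$ such that the numbers $\bw\cdot\bv_i$ are nonnegative and not all zero.
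\end{proposition}

The usual statement has positive real $\lambda_i$. They can be made integers because the rational solutions of an integer linear system are dense among the real ones.

\subsection{Auxiliary Lemmas}
We prove one lemma for each kind of barrier in Section~\ref{sec:examples}.

\begin{lemma}[Space]\label{lem:space}
There are positive integers $m_0$ and $\lambda_\bt$ $(\bt\in T)$ with $\sum_{\bt\in T}\lambda_\bt\bt=m_0\one$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:stiemke} to the vectors $s\bt-\one$ with $\bt\in T$. The first alternative gives the lemma. These vectors have coordinate sum zero, so a constant $\bw$ cannot satisfy the second alternative. It therefore suffices to find, for each nonconstant $\bw$, some $\bt\in T$ with $s\,\bw\cdot\bt<\bw\cdot\one$.

Identify $V$ with $[q]$ so that $w_1\ge\dots\ge w_q$. Then $w_1>w_q$. Write $w(X)=\sum_{x\in X}w_x$. Cut $\{2,\dots,(a+b)s+1\}$ into consecutive intervals
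\[
Y_1,\ Y_2,\ \dots,\ Y_s,\ Z_s,\ \dots,\ Z_2,\ Z_1,
\]
in this order, where $|Y_j|=a$ and $|Z_j|=b$. We claim that for each $j\in[s]$ there is $yz\in L(q)$ with $y\ge\max Y_j$ and $z\ge\max Z_j$. Otherwise every pair of $L(q)$ either meets $[aj]$ or lies in $\{aj+1,\dots,\max Z_j-1\}$, a set of size $(a+b)(s-j)+b$. This gives
\[
|L(q)|\le\tfrac12\left(q^2-(q-aj)^2+(a+b)^2(s-j)^2\right)+bq.
\]
The expression in the outer parentheses is convex in $j$. It equals $(a+b)^2s^2$ at $j=0$ and $q^2-(b+c)^2s^2$ at $j=s$, so it is at most $\delta q^2$. This contradicts \eqref{eq:link} and proves the claim.

For the pair $yz$ given by the claim, the vector $\bt_j=a\bu_y+b\bu_z+c\bu_q\in T$ satisfies $\bw\cdot\bt_j\le w(Y_j)+w(Z_j)+cw_q$. The $cs$ vertices outside the intervals include the vertex $1$, so their total weight exceeds $csw_q$. Hence $\sum_{j=1}^s\bw\cdot\bt_j<\bw\cdot\one$, and some $\bt_j$ is as required.
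\end{proof}

\begin{lemma}[Divisibility]\label{lem:div}
The subgroup $\Lambda$ of $\mathbb Z^V$ generated by $T$ contains every vector whose coordinate sum is divisible by $k$.
\end{lemma}

\begin{proof}
Call $x,y\in V$ \emph{equivalent} if $\bu_x-\bu_y\in\Lambda$. As the vectors of $T$ have coordinate sum $k$, it suffices to show that there is only one equivalence class. By \eqref{eq:tile}, two vertices whose links share a pair are equivalent. If $f=1/2$, then any two links share a pair and we are done. So assume that $d$ is odd and $\gcd(a,b,c)=1$, that is, $\gcd(2a,d)=1$.

Suppose that there are at least two classes. Let $X$ be a smallest one, and let $x\in X$. Since $|L(x)|>q^2/8>\binom{|X|}{2}$, there is an edge $xyz$ of $R[V]$ with $y\notin X$. Put $\bg=\bu_x-\bu_y\notin\Lambda$. Comparing the vectors of $T$ given by different orders of $xyz$, we see that $(b-a)\bg$ and $(c-b)\bg$ lie in $\Lambda$, and so $d\bg\in\Lambda$. Thus $d\ne1$, which means that $f=4/9$. Now no three links are pairwise disjoint, so the only classes are $X$ and $V\setminus X$.

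Take any edge $x_1x_2x_3$ of $R[V]$, and let $i$ be the number of its vertices in $X$. Since $a\equiv b\equiv c\pmod d$,
\[
0\equiv a\bu_{x_1}+b\bu_{x_2}+c\bu_{x_3}\equiv k\bu_y+ia\bg\pmod\Lambda.
\]
If the values of $i$ for two edges differed by $1$ or $2$, then $2a\bg\in\Lambda$, and $\gcd(2a,d)=1$ would give $\bg\in\Lambda$. The edge $xyz$ has $i\in\{1,2\}$, so every edge has this same value of $i$. Therefore $R[V]$ has at most $\max_{0\le p\le1}p^2(1-p)q^3/2=2q^3/27$ edges. But by \eqref{eq:link} it has more than $\frac q3\cdot\frac49\cdot\frac{q^2}{2}=2q^3/27$ edges, a contradiction.
\end{proof}

In \cite{HZZ}, the counterpart of the next lemma is deduced from the shadow theorem of \cite{FZ}. For our purpose it is enough to count the pairs in two links.

\begin{lemma}[Covering]\label{lem:cover}
If $a\ge2$, then for every $v\in S$ there is $x\in V$ with $L(v)\cap L(x)\ne\emptyset$.
\end{lemma}

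\begin{proof}
Let $\rho=6-4\sqrt2=(2-\sqrt2)^2=2(\sqrt2-1)^2$. As $a\ge2$, every link has more than $\rho q^2/2$ pairs. Suppose that the lemma fails for $v$, so that no pair of $L(v)$ lies in an edge of $R[V]$. Let $u$ be a vertex of maximum degree in the graph $L(v)$, let $A$ be its neighborhood there, and write $|A|=pq$. Then $p>\rho>1/3$.

No edge of $R[V]$ contains both $u$ and a vertex of $A$, so $L(u)\subseteq\binom{V\setminus A}{2}$. Hence $(1-p)^2>\rho$, that is, $p<\sqrt2-1$. The links $L(u)$ and $L(v)$ are disjoint, and by the choice of $u$ at most $|A|^2$ pairs of $L(v)$ meet $A$. Consequently
\[
\rho q^2<|L(u)|+|L(v)|\le\left(\tfrac12(1-p)^2+p^2\right)q^2.
\]
The right-hand side increases for $p\ge1/3$ and equals $\rho q^2$ at $p=\sqrt2-1$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:template}}
For each $v\in S$ we choose a vector $\bc_v\in\mathbb Z^V$ as follows. If $a=1$, take any $yz\in L(v)$ and put $\bc_v=b\bu_y+c\bu_z$. If $a\ge2$, take $x\in V$ and $yz\in L(v)\cap L(x)$ from Lemma~\ref{lem:cover}, and put $\bc_v=(a-1)\bu_x+b\bu_y+c\bu_z$. In both cases, $v$ together with any set of index vector $\bc_v$ spans a copy of $K$.

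The vector $\sum_{v\in S}\bc_v$ has coordinate sum $k(k-1)$, so by Lemma~\ref{lem:div} it equals $\sum_{\bt\in T}\mu_\bt\bt$ for some integers $\mu_\bt$. Take $m_0$ and $\lambda_\bt$ from Lemma~\ref{lem:space}, choose $\ell\in\mathbb N$ with $\ell\ge\max_\bt\mu_\bt$, and let $m=\ell m_0$. Then
\[
m\one=\sum_{v\in S}\bc_v+\sum_{\bt\in T}(\ell\lambda_\bt-\mu_\bt)\,\bt,
\]
and all the coefficients are nonnegative integers. So we can partition $V(R(m))\setminus S$ into one set of index vector $\bc_v$ for each $v\in S$, and $\ell\lambda_\bt-\mu_\bt$ sets of index vector $\bt$ for each $\bt\in T$. Adding each $v\in S$ to its set gives a $K$-factor of $R(m)$. \qed

\section{Concluding Remarks}\label{sec:remarks}

The proof gives a local strengthening of the upper bound. Let $H$, $s$ and $M$ be as in that proof, and take any $K$-tiling of $H$ and any set $B_0$ of $k$ uncovered vertices. Extend the tiles and $B_0$ to a partition into $k$-sets and apply the two lemmas. The result is a tiling that covers $B_0$ and all the previously covered vertices, and that keeps all but at most $sM$ of the old tiles. Since $sM$ does not depend on $n$, local search finds a $K$-factor in polynomial time.

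The margin $\gamma\binom n2$ in the degree condition is used only in Section~\ref{sec:sampling}, to pass the condition to a sample of bounded size. That step needs a margin of order $n^2$, so the argument does not determine the exact value of $t_1(n,K_{a,b,c})$.

\end{document}
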